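\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\SG{{\mathfrak S}}
\def\CP{{\mathcal P}}
\def\Des{\operatorname{Des}}
\def\inv{\operatorname{inv}}
\def\maj{\operatorname{maj}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Unimodality on descent classes]{Unimodality of the\\ Foata-Sch\"utzenberger distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all sufficiently large $n$, the number of inversions has a
unimodal distribution on every descent class of the symmetric group $\SG_n$.
The case of one descent is Sylvester's theorem on Gaussian polynomials. In
general, the generating polynomials have no symmetry and no product formula.
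We locate their maximum, for every $n$, by an action of $\mathfrak{sl}_2$ on
Lehmer codes, and conclude by a local limit theorem which is uniform in the
descent set.
\end{abstract}

\maketitle

\section{Introduction}

MacMahon~\cite{MM} found that counting the rearrangements of a word by
inversions, or by major index, produces a $q$-multinomial coefficient. For
two letters this is a Gaussian polynomial. Its coefficients are
\emph{unimodal}: they weakly increase, then weakly decrease. This was asserted
by Cayley and proved by Sylvester~\cite{Syl} in 1878.

A century later, Foata and Sch\"utzenberger~\cite{FS} split MacMahon's identity
along the descent classes $D_I$, indexed by the compositions $I$ of $n$:
\begin{equation}
\beta_I(q):=\sum_{\sigma\in D_I}q^{\inv(\sigma)}
=\sum_{\sigma\in D_I}q^{\maj(\sigma^{-1})}.
\end{equation}
Hivert, Novelli and Thibon~\cite{HNT} showed that a whole family of codes is
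enumerated on $D_I$ by one flagged ribbon Schur function, which gives $\beta_I$
under $x_j=q^j$. Further statistics with this distribution are given
in~\cite{Liu}.

These results identify many statistics with each other, but they do not give
the shape of the common distribution. The polynomial
$\beta_{22}=q+2q^2+q^3+q^4$ is neither symmetric nor log-concave. Descent
classes are intervals of the weak order, but such intervals can fail to be
rank-unimodal, as Stanton~\cite{St} showed for the partitions contained in
$(8,8,4,4)$. Our main result is the following.

\begin{theorem}
\label{main}
There is an integer $n_0$ such that $\beta_I(q)$ is unimodal for every
composition $I$ of every $n\geq n_0$.
\end{theorem}

This applies to all $2^{n-1}$ classes, from $\beta_{(j,n-j)}=\qb nj-1$ to the
inversion polynomials of alternating permutations. We expect that there is no
exception for small $n$ either, but we do not prove this, and we do not compute
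$n_0$.

The proof has an algebraic half and an analytic half. The first one holds for
all $n$: the coefficients are monotone on both sides of an explicit interval of
length less than $n/2$ (Theorem~\ref{tails}). It starts from the flagged
description of~\cite{HNT}: when the ribbon is cut into suitable hooks, each
hook sees a single alphabet. The second half is a local limit theorem for the
coefficients and all their finite differences (Theorem~\ref{llt}), which gives
concavity on that interval. It does not apply when one monotone run covers all
but a bounded number of positions, and this case is treated in
Section~\ref{long}.

The use of $\mathfrak{sl}_2$ for unimodality goes back to Sylvester
(see~\cite{Pr}). The operator $\nabla$ below is the one of Hamaker, Pechenik,
Speyer and Weigandt~\cite{HPSW}, who studied the whole weak order, as did Gaetz
and Gao~\cite{GG}. Completing an exact argument by a Fourier estimate near the
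centre is in the spirit of Odlyzko and Richmond~\cite{OR}. The closest limit
theorems known to us are those of Canfield, Janson and Zeilberger~\cite{CJZ} for
$q$-multinomial coefficients, and of Billey, Konvalinka and Swanson~\cite{BKS}
for the major index of standard tableaux. Both rest on product formulas.

\section{Notations}

\subsection*{Compositions and runs}

Let $I=(i_1,\ldots,i_r)$ be a composition of $n\geq2$, of length $l(I)=r$. Let
$\Des(I)$ be the set of its partial sums smaller than $n$, and $D_I$ the set of
permutations with this descent set. We write $J\leq I$ for
$\Des(J)\subseteq\Des(I)$.

The \emph{step} $i$ joins the positions $i$ and $i+1$. It is a descent if
$i\in\Des(I)$, and an ascent otherwise. A \emph{run} is a maximal sequence of
consecutive steps of the same kind. The numbers of steps of the runs are denoted
by $\ell_1,\ldots,\ell_m$, from left to right. Each run joins a \emph{valley} to
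a \emph{peak}. In particular, each of the positions $1$ and $n$ is a valley or a
peak. The number of positions outside a longest run is
\begin{equation}
a=a(I):=n-1-\max_j\ell_j.
\end{equation}
For example, $I=(2,1,1,2)$ has runs of lengths $1,3,1$, valleys $1,5$, peaks
$2,6$, and $a=2$. A \emph{factor} of $I$ is the composition obtained by keeping
only the steps inside an interval of positions.

\subsection*{Generating functions}

We put $[j]=1+q+\cdots+q^{j-1}$ and $(q)_j=(1-q)\cdots(1-q^j)$. Square brackets
also denote $q$-binomial and $q$-multinomial coefficients. By MacMahon's
theorem and inclusion-exclusion,
\begin{equation}
\label{incl}
\beta_I=\sum_{J\leq I}(-1)^{l(I)-l(J)}\qb nJ .
\end{equation}
Let $\bar I$ be the mirror image of $I$, and $I^c$ the composition with the
complementary descent set. Then
\begin{equation}
\label{sym}
\beta_{\bar I}(q)=\beta_I(q),\qquad \beta_{I^c}(q)=q^{\binom n2}\beta_I(1/q).
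\end{equation}
Let $I\cdot J$ be the concatenation of $I$ and $J$, and let $I\triangleright J$
be obtained from it by adding the two parts at the junction. Then
\begin{equation}
\label{prod}
\qb{|I|+|J|}{|I|}\beta_I\beta_J=\beta_{I\cdot J}+\beta_{I\triangleright J}.
\end{equation}
We write $\beta_I=\sum_kb_kq^k$ and $\Delta b_k=b_k-b_{k-1}$. Thus $\beta_I$ is
unimodal unless there is a \emph{bad pair}, that is, a pair $k<k'$ with
$\Delta b_k<0<\Delta b_{k'}$.

\subsection*{Codes}

The Lehmer code of $\sigma$ has entries $c_i=\#\{j>i\mid\sigma_j<\sigma_i\}$,
whose sum is $\inv(\sigma)$. It maps $\SG_n$ bijectively onto the sequences with
$0\leq c_i\leq n-i$, and $i\in\Des(\sigma)$ iff $c_i>c_{i+1}$.

\section{Codes, hooks, and the two tails}

Let us cut $\{1,\ldots,n\}$ at each descent which is immediately followed by an
ascent. The $j$-th block has $u_j\geq0$ ascents followed by $v_j\geq0$
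descents. Let $p_j$ be its $(u_j+1)$-st position, and set
\begin{equation}
\mu=\mu(I):=\frac12\sum_j(u_j+v_j+1)(n-p_j),\qquad
\mu':=\mu+\frac{n-1-\ell_m}2 .
\end{equation}

\begin{theorem}
\label{tails}
For every composition $I$, we have $\Delta b_k\geq0$ if $k\leq\mu+\frac12$, and
$\Delta b_k\leq0$ if $k\geq\mu'+\frac12$.
\end{theorem}

For example, the blocks of $(2,1,1,2)$ are $\{1,2,3,4\}$ and $\{5,6\}$, so that
$\mu=8$ and $\mu'=10$, and
\begin{equation}
\beta_{2112}=q^6+2q^7+3q^8+4q^9+3q^{10}+3q^{11}+2q^{12}+q^{13}.
\end{equation}

Let $\CP$ be the space of complex polynomials in $z_1,\ldots,z_n$ of degree at
most $n-i$ in $z_i$. For $B\subseteq\{1,\ldots,n-1\}$, let $\CP_B$ be the
subspace of those which are symmetric in $z_i,z_{i+1}$ for all $i\notin B$. It
is stable under
\begin{equation}
\nabla=\partial/\partial z_1+\cdots+\partial/\partial z_n .
\end{equation}
The Schubert polynomials indexed by $\SG_n$ form a basis of $\CP$. The one of
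$\sigma$ is homogeneous of degree $\inv(\sigma)$, and those with
$\Des(\sigma)\subseteq B$ form a basis of $\CP_B$ \cite[Chapter~4]{Mac}. Hence,
for $A\subseteq B$, the graded space
\begin{equation}
M_{A,B}=\CP_B\Big/\sum_{i\in A}\CP_{B\setminus\{i\}}
\end{equation}
carries an action of $\nabla$ and has a basis indexed by the $\sigma$ with
$A\subseteq\Des(\sigma)\subseteq B$. We take $B=\Des(I)$, and for $A$ the set of
descents at which we did not cut. Then $M_{B,B}$ is a quotient of $M_{A,B}$, and
its Hilbert series is $\beta_I$.

Let $V_j$ be the space of polynomials in one variable of degree at most
$n-p_j$. We identify $V_j^{\otimes(u_j+v_j+1)}$ with a space of polynomials in
the variables of the $j$-th block. Let $\mathcal S_j$ symmetrize the first
$u_j+1$ of these variables, and let $\mathcal A_j$ antisymmetrize the last
$v_j+1$. The image $W_j$ of $\mathcal A_j\mathcal S_j$ is the $GL(V_j)$-module
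attached to the hook $(u_j+1,1^{v_j})$. By the standard basis
theorem~\cite{ABW}, a basis of $W_j$ is obtained by applying
$\mathcal A_j\mathcal S_j$ to the monomials whose exponents satisfy, with
$p=p_j$,
\begin{equation}
\label{hook}
0\leq c_{p-u_j}\leq\cdots\leq c_p\leq n-p,\qquad
c_p>c_{p+1}>\cdots>c_{p+v_j}\geq0 .
\end{equation}
Indeed, these are the semistandard tableaux of this hook for the reversed order
on the exponents.

\begin{lemma}
\label{iso}
There is a graded isomorphism $M_{A,B}\simeq W:=\bigotimes_jW_j$ commuting
with~$\nabla$.
\end{lemma}

\begin{proof}
An element of $\CP_B$ has degree at most $n-p_j$ in each variable of the $j$-th
block. For the variables preceding $z_{p_j}$, this is due to its symmetry. So
$\mathcal A=\prod_j\mathcal A_j$ maps $\CP_B$ into $W$. It commutes with
$\nabla$, and it kills $\CP_{B\setminus\{i\}}$ for $i\in A$.

The conditions~(\ref{hook}) imply $c_i\leq n-i$ throughout the block. Taken over
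all blocks, they therefore describe exactly the codes of the $\sigma$ with
$A\subseteq\Des(\sigma)\subseteq B$. Thus $\dim W=\dim M_{A,B}$. Moreover,
$\prod_j\mathcal S_j$ sends the corresponding monomials into $\CP_B$, so that
$\mathcal A$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails}]
On the polynomials in $z$ of degree at most $d$, the operators
$dz-z^2\partial_z$, $2z\partial_z-d$ and $\partial_z$ define a representation of
$\mathfrak{sl}_2$. Hence $W$ is a finite dimensional $\mathfrak{sl}_2$-module,
with lowering operator $\nabla$, in which the degree $k$ has weight $2k-2\mu$.
It follows that $\nabla$ maps the degree $k$ onto the degree $k-1$ whenever
$2k-2\mu\leq1$. By Lemma~\ref{iso}, this surjectivity passes to $M_{B,B}$, which
proves the first assertion.

The definition of $\mu$ can be rewritten as
\begin{equation}
\label{mu}
2\mu(I)=\binom n2-\sum_j\binom{u_j+1}2+\sum_j\binom{v_j+1}2 .
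\end{equation}
An ascending run of length $\ell$ contributes $-\binom{\ell+1}2$ to this sum. A
descending run contributes $\binom\ell2$, or $\binom{\ell+1}2$ if it is the last
run. Therefore $\mu(I)+\mu(I^c)=\binom n2-\frac12(n-1-\ell_m)$. By~(\ref{sym}),
the second assertion is the first one for $I^c$.
\end{proof}

\section{An approximate product formula}

Let $w_1\leq\cdots\leq w_n$ be the sorted list made of $1,2,\ldots,\ell_j-1$ for
all $j$, and of $m+1$ further entries equal to $1$. Clearly $w_i\leq i$. We
define $s=s(I)\geq0$ by
\begin{equation}
s^2=\frac1{12}\sum_{i=1}^n(i^2-w_i^2).
\end{equation}
If $a\geq1$, then
\begin{equation}
\label{size}
n^2a/36\leq s^2\leq n^2a/4 .
\end{equation}
For the upper bound, a longest run cancels all but $a+2$ of the terms $i^2$.
For the lower bound, $\sum i^2\geq n^3/3+n$, whereas
$\sum w_i^2\leq n+\sum\ell_j^3/3\leq n+n^2(n-a)/3$.

\begin{proposition}
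\label{clt}
Let $\sigma$ be uniform in $D_I$. Along any sequence of compositions with
$a\to\infty$, the variable $(\inv(\sigma)-\mu)/s$ converges in law to the
standard Gaussian.
\end{proposition}

We shall compare $\beta_I$ with
\begin{equation}
G_I(q)=q^E\prod_{i=1}^n\frac{[i]}{[w_i]},
\end{equation}
where $E$ is the sum of the $\binom{\ell_j}2$ over the descending runs. The
comparison goes through a $q$-integral, of the kind studied by Kim and
Stanton~\cite{KS}.

\begin{lemma}
\label{approx}
For all real $t$,
\begin{equation}
\left|\log\frac{\beta_I(e^t)}{\beta_I(1)}-\log\frac{G_I(e^t)}{G_I(1)}\right|
\leq3n|t|.
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $q=e^t<1$. By~(\ref{incl}),
\begin{equation}
\label{ppart}
\beta_I(q)=(q)_n\sum_fq^{f_1+\cdots+f_n},
\end{equation}
over the $f\in\mathbb N^n$ with $f_i\leq f_{i+1}$ at the ascents and
$f_i>f_{i+1}$ at the descents. Fix $f$ at the valleys and peaks. For a run of
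length $\ell$, let $x$ and $y$ be the values of $q^f$ at its valley and at its
peak. By the $q$-binomial theorem, the sum over its $\ell-1$ inner positions is
$K/(q)_{\ell-1}$ if it is ascending, and $q^{\binom\ell2}K/(q)_{\ell-1}$ if it
is descending, where respectively
\begin{equation}
K={\bf1}_{x\geq y}\prod_{i=1}^{\ell-1}(x-q^iy),\qquad
K={\bf1}_{x>y}\prod_{i=1}^{\ell-1}(x-q^{-i}y).
\end{equation}
Since $(1-q)x$ is the length of the interval $(qx,x]$, we get
\begin{equation}
\beta_I(q)=G_I(q)\,Z(q),\qquad Z(q)=\int_{(0,1]^{m+1}}\prod_{\rm runs}K .
\end{equation}
Here there is a real variable $X$ for each valley and $Y$ for each peak, and
$x,y$ are the powers of $q$ such that $qx<X\leq x$ and $qy<Y\leq y$. These
inequalities give
\begin{equation}
(X-q^{-\ell}Y)_+^{\ell-1}\ \leq\ K\ \leq\ q^{1-\ell}(X-q^\ell Y)_+^{\ell-1},
\end{equation}
where $u_+^j$ stands for ${\bf1}_{u>0}\,u^j$.

Both bounds remain true if, in $q^{\pm\ell}Y$, we replace $\ell$ by the total
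length $L$ of the runs adjacent to the peak $Y$. The sum of the $L$ over all
peaks is $n-1$. Take $q^{\pm L}Y$ as a new variable, and note that the
integrands vanish when it exceeds $1$. With $Z_0=\int\prod(X-Y)_+^{\ell-1}$, we
obtain
\begin{equation}
q^nZ_0\leq Z(q)\leq q^{-2n}Z_0 .
\end{equation}
Letting $q\to1$ shows that $Z_0=\beta_I(1)/G_I(1)$. This proves the lemma for
$t<0$, with $2n|t|$. For $t>0$, apply this to $I^c$, and use~(\ref{sym})
together with $q^{\binom n2}G_{I^c}(1/q)=q^{m+1-n}G_I(q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{clt}]
For $q=e^t$, we have $\log([i]/i)=(i-1)t/2+\Psi(i^2t^2)-\Psi(t^2)$, where
$\Psi(u^2)=\log\frac{\sinh(u/2)}{u/2}$. On $[0,1]$, $\Psi'(u)=1/24+O(u)$.
Comparing with~(\ref{mu}) run by run, $E+\frac12\sum(i-w_i)=\mu+O(n)$. As
$w_i\leq i$, Lemma~\ref{approx} gives, for $|t|\leq1/n$,
\begin{equation}
\log\frac{\beta_I(e^t)}{\beta_I(1)}
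=\mu t+\frac{s^2t^2}2\bigl(1+O(n^2t^2)\bigr)+O(n|t|),
\end{equation}
with absolute constants. Take $t=u/s$ with $u$ fixed. Since $n/s\to0$
by~(\ref{size}), the moment generating function of $(\inv-\mu)/s$ tends to
$e^{u^2/2}$ for all real $u$. This implies convergence in law.
\end{proof}

\section{Values on the unit circle}

Let $\phi_I(\theta)=\beta_I(e^{{\rm i}\theta})/\beta_I(1)$, for
$|\theta|\leq\pi$.

\begin{theorem}
\label{fourier}
There is an absolute constant $\delta>0$ such that, whenever $a\geq1$,
\begin{equation}
|\phi_I(\theta)|\leq
\Bigl(1+\tfrac19\min\bigl(n^2\theta^2,\,n/a\bigr)\Bigr)^{-\delta a}.
\end{equation}
\end{theorem}

We need two lemmas. The first one deals with Gaussian polynomials.

\begin{lemma}
\label{gauss}
There is $\kappa\in(0,1]$ such that for $1\leq k\leq N/2$,
$q=e^{{\rm i}\theta}$, and $0\leq x\leq\min(N^2\theta^2,N/k)$,
\begin{equation}
\left|\qb Nk\right|\leq\binom Nk(1+x)^{-\kappa k}.
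\end{equation}
\end{lemma}

\begin{proof}
Let $M=N-k+1>N/2$, so that $\qb Nk$ is the complete symmetric function
$h_k(1,q,\ldots,q^{M-1})$. Let $\psi_0=|[M]|/M$, and choose $\psi>0$ with
$\psi_0\leq\psi\leq1$. For every $j\geq1$, the $j$-th power sum of this alphabet
has modulus at most $M\psi^{2-j}$. Hence $|h_k|$ is at most the coefficient of
$u^k$ in $(1-u/\psi)^{-M\psi^2}$. Writing $|h_k|=\binom Nk\rho^k$, we find
\begin{equation}
\rho^k\leq\prod_{i=0}^{k-1}\frac{M\psi+i/\psi}{M+i}
\leq\bigl((1-\xi)\psi+\xi/\psi\bigr)^k,
\end{equation}
where $\xi$ is the mean of the $i/(M+i)$. By concavity,
$\xi\leq k/(2M+k)\leq\min(1/3,k/N)$.

We have $\psi_0\leq\pi/(M|\theta|)\leq2\pi/\sqrt x$. If $x\geq2500$, the choice
$\psi=2\pi/\sqrt x$ gives $\rho\leq7/\sqrt x\leq(1+x)^{-1/4}$.

We also have $\psi_0\leq1-\varepsilon\min(1,x)$ for an absolute
$\varepsilon\in(0,1/4]$. This is clear if $M|\theta|\geq2\pi$. Otherwise, it
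follows from $1-\psi_0^2=M^{-2}\sum_{i,j<M}(1-\cos(i-j)\theta)$ by keeping the
terms with $M/8\leq|i-j|\leq M/2$. The choice $\psi=1-\varepsilon\min(1,x)$ gives
\begin{equation}
\rho\leq\frac{2\psi}3+\frac1{3\psi}\leq1-\frac29\,\varepsilon\min(1,x),
\end{equation}
which suffices for $x\leq2500$.
\end{proof}

\begin{lemma}
\label{end}
Assume that the first run is ascending, of length $\ell$. The proportion of
$\sigma\in D_I$ with $\sigma_1=1$ is at most $(\ell+1)/n$.
\end{lemma}

\begin{proof}
The number of these $\sigma$ is $|D_J|$, where $J$ is the factor on the
positions $2,\ldots,n$. Given an element of $D_J$ and a letter
$v\in\{1,\ldots,n\}$, relabel the former increasingly so as to avoid $v$, and
insert $v$ in order among its first $\ell$ letters. The result is in $D_I$, and
is obtained at most $\ell+1$ times. So $n|D_J|\leq(\ell+1)|D_I|$.
\end{proof}

By symmetry, the same bound holds at either end, for the letter $1$ at a valley
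and for the letter $n$ at a peak.

\begin{proof}[Proof of Theorem~\ref{fourier}]
Put $x=\frac19\min(n^2\theta^2,n/a)$ and $\tau=(1+x)^{-\kappa/4}$. We show, by
decreasing induction on $d$, that every factor $J$ of $I$ of size $n'=n-d$
satisfies
\begin{equation}
\label{ind}
|\phi_J(\theta)|\leq\tau^{a/2-d}.
\end{equation}
The case $d=0$ is the theorem, with $\delta=\kappa/8$. There is nothing to prove
if $d\geq a/2$. Otherwise, $n'>n/2$ and $0<a-d\leq a(J)\leq a$. In particular
$J$ has at least two runs, $n'\geq3$, and $n'-1>n/3$.

Sorting $D_J$ by the position $p$ of the smallest letter gives
\begin{equation}
\label{split}
\beta_J=\sum_{p\ {\rm valley}}q^{p-1}\qb{n'-1}{p-1}\beta_{J_{<p}}\beta_{J_{>p}},
\end{equation}
where $J_{<p}$ and $J_{>p}$ are the factors on both sides of $p$ (an empty factor
counts for $1$). The largest letter gives the same formula over the peaks, with
$q^{n'-p}$. Let $k_p=\min(p-1,n'-p)$. A longest run of $J$ lies weakly on one
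side of $p$, so that $k_p\leq a$. Lemma~\ref{gauss} therefore applies with our
$x$, and bounds the normalized Gaussian polynomial in~(\ref{split}) by
$\tau^{4k_p}$. Use~(\ref{ind}) for the longer factor and the bound $1$ for the
shorter one. If $\omega$ is the probability in $D_J$ that $k_p=0$, we get
\begin{equation}
|\phi_J(\theta)|\leq\tau^{a/2-d}\bigl(\omega/\tau+(1-\omega)\tau^2\bigr).
\end{equation}
The last factor is at most $1$ as soon as
$\omega\leq\tau(1+\tau)/(1+\tau+\tau^2)$, hence as soon as $\omega\leq2\tau/3$.

It remains to choose between the smallest and the largest letter. If $J$ has an
even number of runs, its ends are both valleys or both peaks, and one choice
gives $\omega=0$. Otherwise $J$ has at least three runs, and each of the two
letters can occupy only one end. Take the letter belonging to the shorter end
run, of length $\ell$. Then $2\ell+2\leq n'$ and $\ell+1\leq a(J)$, and
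Lemma~\ref{end} gives $\omega\leq\min(1/2,2a/n)$. If $x\leq1$, then
$2\tau/3\geq\frac23\,2^{-1/4}>\frac12$. If $x\geq1$, then
$2\tau/3\geq1/(3x)\geq2a/n$.
\end{proof}

Here is a by-product. Elizalde and Troyka~\cite{ET} proved it for almost all
$I$, and conjectured the uniform statement.

\begin{corollary}
The proportion of $n$-cycles in $D_I$ is $(1+o(1))/n$, uniformly over the
compositions $I\neq(n),(1^n)$.
\end{corollary}

\begin{proof}
By Gessel and Reutenauer~\cite{GR}, $n$ times the number of these cycles is
$\sum_{d|n}\mbox{\rm M\"ob}(d)\langle r_I,p_d^{n/d}\rangle$. Here $r_I$ is the
ribbon Schur function, $p_d$ a power sum, and M\"ob the M\"obius function.
Equation~(\ref{ppart}) reads $\beta_I=(q)_n\,r_I(1,q,q^2,\ldots)$. Expanding in
power sums shows that the scalar product is $\beta_I(\zeta)$, for any primitive
$d$-th root of unity $\zeta$. For $d\geq2$, one can choose
$|\arg\zeta|\geq\pi/3$, so that
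$|\beta_I(\zeta)|/\beta_I(1)\leq(1+\frac n{9a})^{-\delta a}\leq(1+\frac n9)^{-\delta}$.
Finally, $n$ has $n^{o(1)}$ divisors.
\end{proof}

\section{The centre of the distribution}

\begin{theorem}
\label{llt}
Let $F(u)=e^{-u^2/2}/\sqrt{2\pi}$, and fix $j\geq0$. Along any sequence of
compositions with $a\to\infty$,
\begin{equation}
\sup_{k\in\mathbb Z}\left|\,s^{j+1}\frac{\Delta^jb_k}{|D_I|}
-F^{(j)}\Bigl(\frac{k-\mu}s\Bigr)\right|\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{proof}
By Fourier inversion, it is enough to show that
\begin{equation}
\label{integrand}
{\bf1}_{|t|\leq\pi s}\ s^j(1-e^{{\rm i}t/s})^j\,e^{-{\rm i}\mu t/s}\phi_I(t/s)
\end{equation}
tends to $(-{\rm i}t)^je^{-t^2/2}$ in $L^1(\mathbb R)$. Proposition~\ref{clt}
gives pointwise convergence. By Theorem~\ref{fourier} and~(\ref{size}), the
modulus of~(\ref{integrand}) is at most
\begin{equation}
|t|^j\Bigl(1+\frac{4t^2}{9a}\Bigr)^{-\delta a}
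+{\bf1}_{|t|\leq\pi s}\,|t|^j\Bigl(1+\frac n{9a}\Bigr)^{-\delta a}.
\end{equation}
Recall that $(1+u/a)^{-a}$ decreases with $a$ for $u\geq0$. So the first term is
bounded, for large $a$, by a fixed integrable function. The integral of the
second one is
\begin{equation}
O\Bigl(n^{2j+2}\bigl(1+\sqrt n/9\bigr)^{-\delta\min(a,\sqrt n)}\Bigr),
\end{equation}
which tends to $0$. We conclude by dominated convergence.
\end{proof}

\begin{corollary}
\label{large}
There is $a_0$ such that $\beta_I$ is unimodal whenever $a(I)\geq a_0$.
\end{corollary}

\begin{proof}
We have $F''(0)<0$ and $n/s\leq6/\sqrt a$. By Theorem~\ref{llt} with $j=2$, if
$a$ is large enough, then $\Delta b_k$ is decreasing for $|k-\mu|\leq n$. By
Theorem~\ref{tails}, a bad pair would lie in this range.
\end{proof}

\section{Compositions with a very long run}
\label{long}

It remains to deal with $a<a_0$. By~(\ref{sym}), we may assume that the longest
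run is ascending, so that $I=(\alpha,N,\gamma)$, where $N=n-a$ and
$\alpha,\gamma$ are possibly empty compositions of total size $a$. There are
finitely many pairs $(\alpha,\gamma)$. Hence Theorem~\ref{main} follows from
Corollary~\ref{large} and the next statement.

\begin{proposition}
\label{fixed}
For fixed $\alpha$ and $\gamma$, the polynomial $\beta_{(\alpha,N,\gamma)}$ is
unimodal when $N$ is large enough.
\end{proposition}

In this section, the constants depend on $\alpha$ and $\gamma$. Grouping the
terms of~(\ref{incl}) by their large part $n-j$, we get
\begin{equation}
\label{gj}
\beta_I=\sum_{j=0}^ag_j(q)\qb nj,\qquad
g_a=\qb a{|\alpha|}\beta_\alpha\beta_\gamma,
\end{equation}
where the polynomials $g_j$ do not depend on $n$. Let
\begin{equation}
H_a(u)=\frac1{(a-1)!}\sum_{i=0}^a(-1)^i\binom ai(u-i)_+^{a-1}
\end{equation}
be the density of a sum of $a$ independent uniform variables on $[0,1]$. It is
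symmetric about $a/2$, and $H_a'(u)=H_{a-1}(u)-H_{a-1}(u-1)$. By induction from
$a=2$, we have $H_a'<0$ on $(a/2,a)$. For $a\geq3$, it follows that
$H_a''(a/2)=2H'_{a-1}(a/2)<0$.

\begin{lemma}
\label{spline}
Let $a\geq3$, $0\leq d\leq a-2$, and $0\leq k\leq an$. Then
\begin{equation}
\label{asy}
\Delta^db_k=\frac{g_a(1)}{a!}\,n^{a-1-d}H_a^{(d)}(k/n)
+O\bigl(n^{a-2-d}+n^{\lfloor a/2\rfloor-1}\bigr).
\end{equation}
Moreover, both members of a bad pair are $an/2+O(1)$.
\end{lemma}

\begin{proof}
Expand the numerator of $\qb nj=\prod_{i<j}(1-q^{n-i})/(q)_j$ in powers of
$q^n$. Then~(\ref{gj}) becomes $\beta_I=\sum_{i=0}^a(-q^n)^iR_i(q)$, with
rational functions $R_i$ independent of $n$. At $q=1$,
\begin{equation}
R_i\sim\frac{g_a(1)}{a!}\binom ai(1-q)^{-a}.
\end{equation}
The other nonzero poles are roots of unity, with multiplicity at most
$\lfloor a/2\rfloor$. The partial fraction expansion of $(1-q)^dR_i$
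gives~(\ref{asy}).

By~(\ref{mu}), $\mu=an/2+O(1)$. By Theorem~\ref{tails}, a bad pair satisfies
$\mu<k<k'<\mu+n/2$. For $d=1$, the error term in~(\ref{asy}) is $O(n^{a-3})$. On
$[a/2,a/2+1]$ we have $H_a'(u)\leq-\varepsilon(u-a/2)$ for some
$\varepsilon>0$. Thus $\Delta b_{k'}>0$ forces $k'\leq an/2+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixed}]
If $a\geq5$, Equation~(\ref{asy}) gives $\Delta^2b_k<0$ for $k=an/2+O(1)$, so
that there is no bad pair. For $a\leq4$, concavity can fail, and we go through
the compositions up to mirror image. Sylvester's theorem covers
\begin{equation}
\beta_{(N,a)}=\qb na-1,\qquad \beta_{(N,1^a)}=q^{\binom{a+1}2}\qb{n-1}a,
\end{equation}
and we leave these aside. This disposes of $a\leq1$. The formulas below come
from~(\ref{prod}). We shall use the classical fact that a product of symmetric
unimodal polynomials with nonnegative coefficients is symmetric and unimodal.

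\smallskip
\emph{The case $a=2$.} There remains $\beta_{(1,N,1)}=q[n][n-2]-q[n-1]$. Its
coefficients increase weakly up to the degree $\mu=n-1$. From the degree $n$ on,
they are those of the first product, and decrease weakly.

\smallskip
\emph{The case $a=3$.} Only $k=3n/2+O(1)$ matters. In this range,
\begin{equation}
\beta_{(N,2,1)}=q[2]\qb n3-q[n-1],\qquad
\beta_{(2,N,1)}=q[n-3]\qb n2-q[n-1]
\end{equation}
agree with unimodal polynomials. The last two cases are
\begin{equation}
\beta_{(2,1,N)}=q[2]\qb n3-\qb n2+1,\qquad
\beta_{(1,N,1,1)}=q^3[n]\qb{n-2}2-q^3\qb{n-1}2 .
\end{equation}
In the same range, they give respectively
\begin{align}
\Delta b_k&=n-1-\lfloor2k/3\rfloor-{\bf1}_{k\ \rm even},\\
\Delta b_{k+3}&=n-3-\lceil k/2\rceil-\lfloor(k-n)/2\rfloor-{\bf1}_{k\ \rm even}.
\end{align}
Each of these is a weakly decreasing sequence of integers, minus a term equal to
$0$ or $1$. It cannot take a negative value and later a positive one.

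\smallskip
\emph{The case $a=4$.} Let $k=2n+O(1)$. Up to $O(1)$, the coefficient of $q^k$
in $(1-q)\qb n4$ is the same as in
\begin{equation}
\frac1{(1-q^2)(1-q^3)(1-q^4)}-\frac{q^{n-3}}{(1-q)(1-q^2)(1-q^3)} .
\end{equation}
It is therefore
\begin{equation}
\frac{\bigl(k+\frac92+\frac32(-1)^k\bigr)^2}{48}-\frac{(k-n+6)^2}{12}+O(1)
=\frac n{12}\Bigl(2n-\frac{15}2-k+\frac32(-1)^k\Bigr)+O(1).
\end{equation}
Similarly, this coefficient is $k/6-(k-n)/2+O(1)=-n/6+O(1)$ for $(1-q)\qb n3$,
and $O(1)$ for $(1-q)\qb nj$ with $j\leq2$. By~(\ref{gj}),
\begin{equation}
\Delta b_k=\frac{n\,g_4(1)}{12}\,e_k+O(1),\qquad
e_k=k_0+\frac12-k+\frac\eta2(-1)^k,
\end{equation}
where
\begin{equation}
k_0=2n-8+\frac{g_4'(1)-2g_3(1)}{g_4(1)},\qquad \eta=\frac{3g_4(-1)}{g_4(1)} .
\end{equation}
Suppose that $|\eta|\leq1$. Then $e_k$ is weakly decreasing and $e_{k+2}=e_k-2$.
The values of $e_k$ lie in a discrete set independent of $n$, so that for large
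$n$ a bad pair has $e_k\leq0\leq e_{k'}$. This forces $k'=k+1$ and
$e_k=e_{k+1}=0$. Together with Theorem~\ref{tails}, we obtain
\begin{equation}
\label{cond}
k_0=k\in\mathbb Z,\qquad \eta=-(-1)^{k_0},\qquad k_0>\mu .
\end{equation}
If $|\alpha|$ is odd, then $\eta=0$. For $(N,2,2)$ and $(N,1,2,1)$, $\eta=3/5$.
In the seven remaining cases $|\eta|=1$, and~(\ref{cond}) fails for the reason
given in the last column.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|l|}
\hline
I&g_4&g_3(1)&k_0&\\
\hline
(N,3,1)&q[3]&0&2n-6&k_0=\mu\\
(N,2,1,1)&q^3[3]&0&2n-4&k_0=\mu\\
(N,1,3)&q[3]&-1&2n-16/3&k_0\notin\mathbb Z\\
(N,1,1,2)&q^3[3]&-2&2n-8/3&k_0\notin\mathbb Z\\
(2,N,2)&\qb42&0&2n-6&k_0=\mu\\
(2,N,1,1)&q\qb42&-3&2n-4&k_0=\mu\\
(1,1,N,1,1)&q^2\qb42&-6&2n-2&\eta=1\\
\hline
\end{array}
\end{equation*}
This proves the proposition, and with it Theorem~\ref{main}.
\end{proof}

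\section{Tables}

Here are the compositions of $5$, up to mirror image and without $(5)$ and
$(1^5)$. We give the two bounds of Theorem~\ref{tails}, the lowest degree of
$\beta_I$, and its coefficients from that degree on.
\begin{equation*}
\begin{array}{l|ccc|l}
I&\mu&\mu'&\text{lowest degree}&\text{coefficients}\\
\hline
41&5/2&4&1&1\ 1\ 1\ 1\\
32&3&9/2&1&1\ 2\ 2\ 2\ 1\ 1\\
311&5&6&3&1\ 1\ 2\ 1\ 1\\
221&9/2&6&2&1\ 2\ 3\ 4\ 3\ 2\ 1\\
212&9/2&6&3&1\ 2\ 3\ 2\ 2\ 1\\
131&4&11/2&2&1\ 2\ 2\ 3\ 2\ 1\\
2111&15/2&8&6&1\ 1\ 1\ 1\\
1211&6&7&4&1\ 1\ 2\ 2\ 2\ 1
\end{array}
\end{equation*}

\end{document}
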